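\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thm}{Theorem}
\newtheorem*{thmP}{Theorem P}
\newtheorem*{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\TA}{\mathsf{TA}}
\newcommand{\PP}{\mathbb P}
\newcommand{\df}{\leftrightharpoons}

\title[Thick Ancona property and hyperbolicity]
{A short proof that the thick Ancona property implies hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gerasimov and Potyagailo proved that a non-amenable group is hyperbolic if a
random path between two of its elements visits the $r$-ball around any given
point of a geodesic joining them with probability sufficiently close to one.
We give a short proof of this theorem. It applies to all transient groups, and
it shows that any probability greater than $1/(1+\lambda)$ is enough, where
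$\lambda$ is the least probability of a step of the walk. Besides Papasoglu's
criterion of thin bigons, the main tool is the triangle inequality for the
Green metric.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{History and description of the results}
Ancona \cite{Anc88} showed that the Green function of a random walk on a
hyperbolic group is multiplicative along geodesics, up to a bounded factor.
In other words, a random path with given endpoints visits each vertex of a
geodesic between them with probability bounded away from zero. Versions of this
inequality are now known for relatively hyperbolic groups \cite{GGPY21} and along
Morse geodesics \cite{LY25}.

The converse problem was studied by V.~Gerasimov and L.~Potyagailo \cite{GP25}.
Let $\mu$ be an \emph{admissible} probability measure on a group $G$, that is, a
symmetric one whose support $\mathcal S$ is finite and generates $G$. They
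introduced the following \emph{thick Ancona property}; the precise meaning of
``random path'' is recalled in Subsection 2.2.

\smallskip
$\TA_{\varepsilon,r}$: \textsl{whenever $x,z\in G$ and $y$ is a vertex of a word
geodesic from $x$ to $z$, a random path from $x$ to $z$ visits the closed ball of
radius $r$ around $y$ with probability at least $1-\varepsilon$.}
\smallskip

Their main result \cite[Theorem 3]{GP25} says that if $G$ is non-amenable, then
there is $\varepsilon_0=\varepsilon_0(G,\mu)>0$ such that $\TA_{\varepsilon,r}$,
for some $\varepsilon<\varepsilon_0$ and some $r\geqslant0$, forces $G$ to be
hyperbolic. We prove it in the following form.

\begin{thm}
Let $\mu$ be an admissible measure on a transient group $G$, and let
$\lambda$ be the minimum of $\mu$ on $\mathcal S$. If $\TA_{\varepsilon,r}$ holds
for some $r\geqslant0$ and some
\[
\varepsilon<\varepsilon_0\df\frac{\lambda}{1+\lambda},
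\]
then $G$ is hyperbolic.
\end{thm}

Non-amenable groups are transient \cite{Kes59}, so this contains
\cite[Theorem 3]{GP25}. Transience is needed merely to define random paths. Thus
neither non-amenability nor the conditions $\mathsf A$ and $\mathsf B$, which
replace it in \cite[Proposition 6]{GP25}, are required. For a bipartite Cayley
graph one can take $\varepsilon_0=1/2$. The critical values of the two papers are
compared in Subsection 4.3.

The general plan is taken from \cite{GP25}. By a theorem of Papasoglu
\cite{Pap95} it suffices to bound the width of geodesic bigons, and a random path
between the ends of a bigon has to visit balls on both of its sides. In
\cite{GP25} a suitable part of the bigon is first selected by an analysis of its
width function. Two rows of balls are placed along it, the paths are sorted into
three classes, and two of the classes are estimated by tail bounds for the length
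of a path.

Our proof uses just two balls. Given a vertex $y$ on one side, we take a vertex
$w$ on the other side at the same ``height'', measured in the Green metric. A path
which visits both $y$ and $w$ makes no progress between the two visits, so its
probability is small unless $y$ and $w$ are close. This observation
(Proposition~\ref{two}) replaces all the steps just listed. As in \cite{GP25},
Papasoglu's theorem is used as a black box; everything else in the proof of the
Theorem is given in full.

\subsection{The structure of the article}
Section 2 fixes the notation and recalls the basic properties of the Green metric.
Section 3 contains the estimate for two balls. In Section 4 we deduce the Theorem
and comment on the value of $\varepsilon_0$.

\section{Conventions and notation}

\subsection{The Cayley graph and its bigons}
As in \cite{GP25}, the sign $\df$ introduces a definition and $\iota$ is the
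neutral element of $G$. The Cayley graph $\Gamma$ has vertex set $G$, and distinct
vertices $x,y$ are joined by an edge of length one if $x^{-1}y\in\mathcal S$. We
write $d$ for the distance in $\Gamma$, and $B_r(y)\df\{u\in G:d(y,u)\leqslant r\}$.
Two sets are \emph{$C$-close} if each lies in the closed $C$-neighbourhood of the
other.

A \emph{bigon} is a pair of geodesic segments of $\Gamma$, called its
\emph{sides}, with the same endpoints. These endpoints may be interior points of
edges.

\begin{thmP}[{Papasoglu \cite[Theorem 1.4]{Pap95}; see also
\cite[Theorem 2.2]{Ka02}}]
If there is a constant $C$ such that the sides of every bigon in $\Gamma$ are
$C$-close, then $G$ is hyperbolic.
\end{thmP}

\subsection{Random paths}
A \emph{path} from $x$ to $z$ is a sequence $x=v_0,\dots,v_n=z$, $n\geqslant0$,
with all $v_{i-1}^{-1}v_i$ in $\mathcal S$. Its \emph{weight} is
$\prod_{i=1}^n\mu(v_{i-1}^{-1}v_i)$. The Green function $\Gr(x,z)$ is the total
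weight of the paths from $x$ to $z$. It is positive and invariant under left
translations. We assume throughout that $G$ is \emph{transient}, which means that
$\Gr$ is finite. Dividing the weights by $\Gr(x,z)$ gives a probability measure
$\PP_{x,z}$ on the paths from $x$ to $z$, the law of the \emph{random path}.

Fix $r\geqslant0$, and let $V_y$ be the event that a path visits $B_r(y)$. Then
$\TA_{\varepsilon,r}$ says that $\PP_{x,z}(V_y)\geqslant1-\varepsilon$ for all
vertices $y$ of all geodesics from $x$ to $z$.

For $u,v\in G$ let $E(u,v)$ be the event that a path visits $u$ and, at the same
moment or later, visits $v$.

\subsection{The Green metric}
The \emph{Green metric} of Blach\`ere and Brofferio \cite{BB07} is
\[
\delta(x,y)\df-\ln\frac{\Gr(x,y)}{\Gr(\iota,\iota)}.
\]
Put $\Lambda\df-\ln\lambda$. The following facts are standard (see \cite{BB07} and
\cite[Section 3]{BHM11}); we include their proofs.

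\begin{lem}
\textup{(a)} For all $x,z,u,v\in G$,
\[
\PP_{x,z}\bigl(E(u,v)\bigr)
=\exp\bigl(\delta(x,z)-\delta(x,u)-\delta(u,v)-\delta(v,z)\bigr).
\]

\textup{(b)} The function $\delta$ is symmetric, satisfies the triangle
inequality, and $\delta\leqslant\Lambda d$.

\textup{(c)} For every $R$ there is $K$ such that $\delta(x,y)\leqslant R$
implies $d(x,y)\leqslant K$.
\end{lem}

\begin{proof}
(a) Let $F(x,y)$ be the total weight of the paths from $x$ to $y$ that do not
visit $y$ before their end. Cutting a path at its first visit to $y$ gives
$\Gr(x,y)=F(x,y)\Gr(y,y)$, so $F=e^{-\delta}$. Now cut a path of $E(u,v)$ at its
first visit to $u$, and cut the remainder at its first visit to $v$. This shows
that the total weight of such paths from $x$ to $z$ is $F(x,u)F(u,v)\Gr(v,z)$.
Divide by $\Gr(x,z)$.

(b) Reversing a path preserves its weight, so $\delta$ is symmetric. The triangle
inequality is (a) with $u=v$, since a probability is at most one. A geodesic from
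$x$ to $y$ contributes at least $\lambda^{d(x,y)}$ to $F(x,y)$, so
$\delta\leqslant\Lambda d$.

(c) Let $\mu^{(n)}$ be the $n$-th convolution power of $\mu$. By the
Cauchy--Schwarz inequality and the symmetry of $\mu$,
\[
\mu^{(2m)}(g)=\sum_{a\in G}\mu^{(m)}(a)\,\mu^{(m)}(a^{-1}g)
\leqslant\sum_{a\in G}\mu^{(m)}(a)^2=\mu^{(2m)}(\iota).
\]
The same bound holds for $\mu^{(2m+1)}(g)$, which is an average of values of
$\mu^{(2m)}$. Hence
\[
\Gr(x,y)=\sum_{n\geqslant d(x,y)}\mu^{(n)}(x^{-1}y)
\leqslant2\sum_{m\geqslant\lfloor d(x,y)/2\rfloor}\mu^{(2m)}(\iota).
\]
This is a tail of a convergent series, so it tends to zero as $d(x,y)\to\infty$.
\end{proof}

\section{A preliminary result on pairs of balls}
This section does not use the property $\TA$.

\begin{prop}\label{two}
For every $\eta>0$ there is $K=K(G,\mu,r,\eta)$ with the following property. Let
$x,y,z\in G$ and let $\gamma$ be a path from $x$ to $z$. If
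$\PP_{x,z}(V_y\cap V_w)\geqslant\eta$ for every vertex $w$ of $\gamma$, then
$d(y,w)\leqslant K$ for some vertex $w$ of $\gamma$.
\end{prop}

\begin{proof}
Define the \emph{height} of $v\in G$ by
\[
h(v)\df\tfrac12\bigl(\delta(x,v)-\delta(v,z)\bigr).
\]
The triangle inequality for $\delta$ gives, for all $u,v\in G$,
\begin{gather}
h(x)\leqslant h(v)\leqslant h(z),\qquad
|h(u)-h(v)|\leqslant\delta(u,v)\leqslant\Lambda\,d(u,v),\label{lip}\\
\delta(x,u)\geqslant\tfrac12\delta(x,z)+h(u),\qquad
\delta(v,z)\geqslant\tfrac12\delta(x,z)-h(v).\label{tri}
\end{gather}
Substituting \eqref{tri} into part (a) of the Lemma, we obtain
\begin{equation}\label{key}
\PP_{x,z}\bigl(E(u,v)\bigr)\leqslant\exp\bigl(h(v)-h(u)-\delta(u,v)\bigr).
\end{equation}

By \eqref{lip}, along $\gamma$ the height passes from $h(x)\leqslant h(y)$ to
$h(z)\geqslant h(y)$ in steps of size at most $\Lambda$. So $\gamma$ has a vertex
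$w$ with $|h(w)-h(y)|\leqslant\Lambda$. For $u\in B_r(y)$ and $v\in B_r(w)$ we
then have
\[
|h(u)-h(v)|\leqslant(2r+1)\Lambda,\qquad
\delta(u,v)\geqslant\delta(y,w)-2r\Lambda .
\]
Every path in $V_y\cap V_w$ belongs to $E(u,v)$ or to $E(v,u)$ for some such $u$
and $v$. Let $N$ be the cardinality of $B_r(\iota)$. Summing \eqref{key} over
these $2N^2$ events, we get
\[
\eta\leqslant\PP_{x,z}(V_y\cap V_w)
\leqslant2N^2\exp\bigl((4r+1)\Lambda-\delta(y,w)\bigr).
\]
Thus $\delta(y,w)\leqslant(4r+1)\Lambda+\ln(2N^2/\eta)$, and part (c) of the Lemma
bounds $d(y,w)$.
\end{proof}

\section{Proof of the Theorem}
Assume $\TA_{\varepsilon,r}$ with $\varepsilon<\lambda/(1+\lambda)$. Then
\[
\eta\df\lambda(1-\varepsilon)-\varepsilon>0.
\]
Let $K$ be given by Proposition~\ref{two} for this $\eta$. A geodesic between two
vertices will be regarded as a path, and identified with its set of vertices.

\subsection{Geodesics with adjacent endpoints}

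\begin{prop}\label{adj}
Let $x,z,z'\in G$ and $d(z,z')\leqslant1$. Then any geodesic $\gamma$ from $x$ to
$z$ and any geodesic $\gamma'$ from $x$ to $z'$ are $(K+1)$-close.
\end{prop}

\begin{proof}
By symmetry we may assume that $\Gr(x,z)\leqslant\Gr(x,z')$. Turn each path from
$x$ to $z'$ into a path from $x$ to $z$ by appending the step from $z'$ to $z$
(append nothing if $z=z'$). This map is injective, multiplies weights by at least
$\lambda$, and sends paths that visit a ball to paths that visit it. Therefore,
for every vertex $w$ of $\gamma'$,
\[
\PP_{x,z}(V_w)\geqslant\lambda\,\frac{\Gr(x,z')}{\Gr(x,z)}\,\PP_{x,z'}(V_w)
\geqslant\lambda(1-\varepsilon).
\]
Let $\gamma''$ be the image of $\gamma'$ under this map. Since $\PP_{x,z}(V_z)=1$,
the bound $\PP_{x,z}(V_w)\geqslant\lambda(1-\varepsilon)$ holds for all
$w\in\gamma''$. Also $\PP_{x,z}(V_y)\geqslant1-\varepsilon$ for all $y\in\gamma$.
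Hence
\[
\PP_{x,z}(V_y\cap V_w)\geqslant\lambda(1-\varepsilon)-\varepsilon=\eta
\qquad\text{for all }y\in\gamma,\ w\in\gamma''.
\]
Both $\gamma$ and $\gamma''$ go from $x$ to $z$. Apply Proposition~\ref{two} to
each vertex of one of them and the other path. It follows that $\gamma$ and
$\gamma''$ are $K$-close, so $\gamma$ and $\gamma'$ are $(K+1)$-close.
\end{proof}

\subsection{Bigons are thin}
Let $\beta_0,\beta_1$ be the sides of a bigon, oriented in the same way. If their
length is less than one, they are $1$-close. Otherwise each $\beta_i$ contains a
vertex. Let $x_i$ and $z_i$ be its first and last vertices, and let $\gamma_i$ be
the geodesic between them along $\beta_i$. The vertices $x_0,x_1$ are equal or are
the ends of the edge containing the initial point of the bigon. So
$d(x_0,x_1)\leqslant1$, and likewise $d(z_0,z_1)\leqslant1$.

Take a geodesic $\gamma$ from $x_0$ to $z_1$. By Proposition~\ref{adj} it is
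$(K+1)$-close to $\gamma_0$. By the same proposition, applied to the reversed
geodesics, it is $(K+1)$-close to $\gamma_1$. Every point of $\beta_i$ is within
distance one of a vertex of $\gamma_i$, so $\beta_0$ and $\beta_1$ are
$(2K+3)$-close. By Theorem P the group $G$ is hyperbolic. The Theorem is
proved.\qed

\subsection{Remarks on the critical value}
These remarks are not used in the proof.

\smallskip
1. If $z=z'$, the proof of Proposition~\ref{adj} loses no factor $\lambda$ and
works with $\eta=1-2\varepsilon$. So every $\varepsilon<1/2$ gives a uniform bound
for the bigons whose endpoints are vertices. Suppose that $\Gamma$ is bipartite
and $z\ne z'$. Then $d(x,z)$ and $d(x,z')$ differ by one, and extending the shorter
geodesic by one edge brings us back to the case $z=z'$. Hence for bipartite Cayley
graphs the Theorem holds with $\varepsilon_0=1/2$.

\smallskip
2. The critical value in \cite[Proposition 6]{GP25} is expressed through the
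parameters of the conditions $\mathsf A$ and $\mathsf B$, and it is always less
than $1/6$. The estimates leading to it concern bigons whose endpoints are group
elements \cite[Subsection 7.5]{GP25}. For those bigons, and for bipartite graphs,
Remark 1 gives a larger range of $\varepsilon$. For other Cayley graphs
$\lambda/(1+\lambda)$ may be the smaller of the two numbers, and we do not claim
the numerical value of \cite{GP25} in that case.

\smallskip
3. The factor $\lambda$ comes from the bigons that end inside an edge, which
Theorem P also requires. For general graphs such a factor cannot be avoided. Attach
trees to a cycle of odd length so that all degrees equal $k\geqslant3$, and
consider the simple random walk, for which $\lambda=1/k$. Lifting to the
$k$-regular tree shows that the paths homotopic to a given reduced path of length
$\ell$ have total weight $c\,(k-1)^{-\ell}$, with $c$ depending only on $k$. Each
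of them visits every vertex of that reduced path. A vertex $y$ of the geodesic from
$x$ to $z$ is missed by at most one reduced path from $x$ to $z$, the one through
the longer arc of the cycle, and this path is longer than the geodesic. So a random
path misses $y$ with probability at most
\[
\frac{(k-1)^{-1}}{1+(k-1)^{-1}}=\lambda .
\]
Thus $\TA_{\lambda,0}$ holds however long the cycle is, while the cycle itself is
an arbitrarily wide bigon. These graphs are not Cayley graphs, so the example does
not determine the best value of $\varepsilon_0$ for groups.

\end{document}
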